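# Randomness acts as absorption: frequency-independent uncertainty quantification and sharp resolvent bounds for the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The region of parametric holomorphy of a Helmholtz solution shrinks as the wavenumber $k$ grows, exponentially fast under strong trapping. We show that this need not affect the number of solves needed to compute the mean. We treat lognormal and affine media with infinitely many parameters, order-one fluctuations and arbitrary trapping. For these we construct $N$-point quadrature rules with complex nodes that compute the mean scattering matrix with error $CN^{1-2/p}$. Here $p<1$ is the summability exponent of the random field, and neither the rule nor $C$ depends on $k$. We also prove a sharp tail bound for the random solution operator. Finally, we show that the sharp exponent in the "most frequencies" resolvent bound of Lafontaine, Spence and Wunsch is $d-1$ in dimension $d$. The best previous exponent was $2d+\varepsilon$.

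## 1. Introduction

We study outgoing solutions of
$$k^{-2}\nabla\cdot(A\nabla u)+nu=-f$$
outside an obstacle in $\mathbb R^d$. Spence and Wunsch [SW] showed that the radius of holomorphy of $u$ in the coefficients can be as small as $k^{-1}$ without trapping, and $e^{-ck}$ with trapping. They concluded that, without modification, methods of uncertainty quantification (UQ) based on holomorphy must either degrade with $k$ or use shrinking randomness.

### Previous results

*Computing expectations.* The dimension-independent, $k$-uniform quadrature results of [GKS, HSS, GKNSS] require nontrapping and fluctuations of size $O(1/k)$. For $s$ parameters of amplitude $\xi$, the error constant in [GKNSS] grows like $(k\xi)^s$. That paper describes results for generic, possibly trapping, coefficients as "currently out of reach". For order-one fluctuations, a $k$-robust high-order method is known in one space dimension with finitely many parameters [WGMZ].

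*Stability in random media.* The $k$-explicit moment bounds of [PS] assume almost sure nontrapping. Spence, Wunsch and Zou [SWZ] allow trapping and consider one single-signed perturbation. Outside a parameter set of measure $\delta$, they bound the solution operator by $C\delta^{-1}k^{5(d+1)/2+\varepsilon}$ for smooth media under geometric control. For penetrable obstacles their bound is $C\delta^{-1}k^{5d/2+19/2+\varepsilon}$.

*Most frequencies.* Lafontaine, Spence and Wunsch [LSW] proved for Lipschitz obstacles that
$$\|\chi(-\Delta-k^2-i0)^{-1}\chi\|\le Ck^{5d/2+\varepsilon}$$
outside a set of $k$ of arbitrarily small measure. They left the sharp exponent open. Chandler-Wilde and Sadeghi (see [CS]) obtained $2d+\varepsilon$ for arbitrary compact obstacles.

### New results

- Theorem A gives a convergence rate independent of both $k$ and the parametric dimension, with no smallness or nontrapping assumption.
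- Theorem B gives the stability bound $C\delta^{-1}k^d$ when the random medium fills a ball around the obstacle, and this is sharp. For penetrable obstacles it gives $C\delta^{-1}k^{d+2}$.
- Theorem C determines the sharp exponent in [LSW].

All three use one fact. Although the solution has poles close to the real coefficients, it is holomorphic with $k$-independent estimates on a tube of absorbing coefficients.

Several ingredients have precedents. Shifting contours in averaged Green's functions is classical for the Anderson model [ET, SjW]. The absorbing half-plane for one parameter is used in [SWZ]. The determinant argument in §4 goes back to de Branges [dB]; see [AENSS] for related weak-type estimates. The quadrature exponent $2/p-1$ is that of Zech and Schwab [ZS]; see [DNSZ] for Gaussian parameters.

## 2. Setting and results

### The scattering problem

Let $d\ge2$ and $k\ge1$. Let $\mathcal O$ be a compact, possibly empty, subset of an open ball $B$ centred at $0$. Put $\Omega=B\setminus\mathcal O$ and $\Gamma=\partial B$.

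For Dirichlet conditions, $H$ is the closure in $H^1(B)$ of the smooth functions vanishing near $\mathcal O$. For Neumann conditions, $\mathcal O$ is assumed Lipschitz and $H=H^1(\Omega)$. The norm is $\|v\|_H^2=k^{-2}\|\nabla v\|_{L^2}^2+\|v\|_{L^2}^2$, and $H^*$ is the antidual.

Let $\Lambda$ be the outgoing Dirichlet-to-Neumann map on $\Gamma$. The outgoing solution with trace $v|_\Gamma$ behaves like $r^{(1-d)/2}e^{ikr}v^\infty$, which defines $v^\infty\in L^2(\mathbb S^{d-1})$. We use the following standard consequences of separation of variables (see [CM, MS]). On spherical harmonics of degree $\ell$, $\Lambda$ is a scalar of modulus at most $C(k+\ell)$, and
$$\operatorname{Re}\langle\Lambda v,v\rangle\le0,\qquad \operatorname{Im}\langle\Lambda v,v\rangle=k\|v^\infty\|^2. \tag{2.1}$$

Define $P:H\to H^*$ by
$$\langle Pu,v\rangle=\int_\Omega\big(k^{-2}A\nabla u\cdot\nabla\bar v-nu\bar v\big)-k^{-2}\langle\Lambda u,v\rangle .$$
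The solution operator is $R=P^{-1}:H^*\to H$. We set $\|R\|=\infty$ if $P$ is not invertible.

An incident wave $u^i$ produces the total field $u=Rf[u^i]$, where
$$\langle f[u^i],v\rangle=k^{-2}\int_\Gamma(\partial_ru^i-\Lambda u^i)\bar v .$$
For $u^i=e^{ik\omega\cdot x}$ we write $f_\omega$ and $u_\omega$. For $u^i_g=\int_{\mathbb S^{d-1}}e^{ik\omega\cdot x}g(\omega)\,d\omega$, the scattering matrix on $L^2(\mathbb S^{d-1})$ is
$$Sg=g+e^{i\pi(d-1)/4}(k/2\pi)^{(d-1)/2}(u-u_g^i)^\infty .$$

### The random medium

Let $D\subset\Omega$ be measurable. For $\zeta=(\zeta_1,\zeta_2)\in X:=L^\infty(D;\mathbb C^2)$, put
$$A(\zeta)=A_0-\sigma_1(\zeta_1)\,a,\qquad n(\zeta)=n_0+\sigma_2(\zeta_2)\,w .$$
Here $A_0,a$ are bounded real symmetric matrix functions and $n_0,w$ are bounded real functions. We assume that $a\ge0$, $w\ge0$, and that both vanish outside $D$. We write $P(\zeta)$, $R(\zeta)$, $S(\zeta)$ for the corresponding operators.

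Each $\sigma_i$ is holomorphic on $|\operatorname{Im}s|<1$, is real on $\mathbb R$, vanishes at $0$, and satisfies
$$|\sigma_i(s)|\le ce^{c|s|},\qquad \operatorname{Im}\sigma_i(s)\ge c^{-1}e^{-c|s|}\operatorname{Im}s\qquad(0\le\operatorname{Im}s<1). \tag{2.2}$$
Examples are $s$ (affine media), $e^s-1$ and $1-e^{-s}$ (lognormal media), and $\tanh s$.

The random field is
$$Z=Z(y)=\sum_{j\ge0}y_j\psi_j,\qquad \|\psi_j\|_X\le b_j,\qquad (b_j)\in\ell^p,\quad 0<p<1,$$
with real $\psi_j$, positive $b_j$ and independent $y_j$. Call $h\in X$ *positive* if both components are bounded below by a positive constant. We consider two models.

**(G)** The $y_j$ are standard Gaussian, and some finite real combination of the $\psi_j$ is positive.

**(U)** The function $\psi_0$ is positive. For $j\ge1$, $y_j$ is uniform on $[-1,1]$. The variable $y_0$ has density proportional to $\exp(-\kappa(1-t^2)^{-\gamma})$ on $(-1,1)$, where $\kappa>0$ and $\gamma>p/(1-p)$.

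The positivity in (G) is mild. For continuous $\psi_j$ on $\overline D$, the Hahn–Banach theorem shows that it fails only if a nonzero positive measure annihilates $Z$ almost surely. It therefore holds if the two components are equal or independent and have pointwise positive covariance, as Matérn fields do. Model (U) is the usual uniform model with the edges of one density rounded off.

Finally, we assume that $A(Z)\ge c^{-1}e^{-c\|Z\|}I$ for every realisation, and that $P(0)$ is invertible. The latter holds, for example, for a connected Lipschitz exterior and piecewise Lipschitz $A_0$ [SW, §2].

Let $R_*$ be the solution operator of the deterministic absorbing medium $(A_0-ia,\;n_0+iw)$. Put
$$\rho(k)=\max(1,\|R_*\|),\qquad Jv=(k^{-1}a^{1/2}\nabla v,\;w^{1/2}v)\in L^2(D;\mathbb C^{d+1}).$$
Lemma 1 below shows that $R_*$ exists. Together with the standard nontrapping bound and Burq's exponential bound [Bu], it gives:

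- $\rho\le C$ if $w$ has a positive lower bound on $\Omega$, for every obstacle.
- $\rho\le Ck^2$ if the background is nontrapping. The same holds if $\mathcal O=\emptyset$, $A_0=I$ and $|n_0-1|\le Cw$, which covers penetrable obstacles.
- $\rho\le Ce^{Ck}$ for every smooth Dirichlet background with connected exterior.

Let $m(\zeta)$ be the essential infimum of $\operatorname{Im}\zeta$ over $D$ and over both components. The *absorbing tube* is
$$\mathcal T=\{\zeta\in X:\ m(\zeta)>0,\ \|\operatorname{Im}\zeta\|_X<1\}.$$

### Results

**Theorem A (frequency-independent quadrature).** Assume (G) or (U). For every $N$ there are at most $N$ nodes $\zeta^i\in\mathcal T$ and weights $q_i\in\mathbb C$, with $\sum q_i=1$, such that (a)–(c) hold. Each node is a finite complex combination of the $\psi_j$. The nodes, the weights and the constant $C$ depend only on the field $Z$ and on (2.2). They do not depend on $k,\mathcal O,A_0,n_0,a$ or $w$.

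(a) For every integer $m\ge1$,
$$\Big\|\mathbb E\,S(Z)^m-\sum_iq_iS(\zeta^i)^m\Big\|\le CN^{1-2/p}.$$

(b) The mean $\overline R=\lim_{\varepsilon\downarrow0}\mathbb E\,R(Z+i\varepsilon)$ exists. For $f\in H^*$ and a bounded linear functional $\mathcal G$, we have $\mathcal G(\overline Rf)=\mathbb E\,\mathcal G(R(Z)f)$ whenever this random variable is integrable. The error $\mathcal E_N=\overline R-\sum q_iR(\zeta^i)$ satisfies
$$\|J\mathcal E_NJ^*\|\le CN^{1-2/p},\qquad \|\mathcal E_N\|_{H^*\to H}\le C\rho(k)N^{1-2/p}.$$

(c) If $\rho(k)\le C_0e^{C_0k}$, the error in the mean far-field pattern of every plane wave satisfies
$$\|(\mathcal E_Nf_\omega)^\infty\|_{L^2(\mathbb S^{d-1})}\le C'N^{1-2/p},$$
where $C'$ depends only on $C$, $C_0$ and $B$.

The first bound in (b) concerns sources and observations in the random region, and needs no information on $\rho$. Since $S(Z)$ is an isometry, (a) also computes the total variance
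$$\mathbb E\|Sg-\mathbb ESg\|^2=\|g\|^2-\|\mathbb ESg\|^2.$$

The number $N$ counts Helmholtz solves, and the cost of one solve still grows with $k$. The theorem does not cover general mixed moments such as $\mathbb E|u(x)|^2$, or random shapes.

**Theorem B (stability in random media).** Assume (G), or (U) with any bounded density for $y_0$ on $[-1,1]$, including the uniform one. Then, with $C$ independent of $k$ and $\lambda>0$,
$$\mathbb P\big(\|R(Z)\|>\lambda\big)\le \frac{Ck^d\rho(k)}{\lambda},\qquad \int_{\mathbb S^{d-1}}\mathbb E\|u_\omega\|_H^2\,d\omega\le C\rho(k).$$
The exponent $d$ is sharp: there is an example with $\rho\le C$ and $\mathbb P(\|R(Z)\|>k^{d+1})\ge c/k$ for all large $k\in2^{\mathbb N}$.

In particular the problem is almost surely well posed, without any unique continuation assumption on the random coefficients. When $\rho\le C$, the direction-averaged mean energy is bounded as in free space.

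**Theorem C (most frequencies).** Let $A$ and $n$ be fixed, real, bounded and uniformly positive, with $A$ symmetric. Then for $K\ge1$ and $\lambda>0$,
$$\big|\{k\in[K,2K]:\|R(k)\|>\lambda\}\big|\le CK^{d+1}/\lambda. \tag{2.3}$$
In particular, take any compact Dirichlet obstacle, $\chi\in C_c^\infty(\mathbb R^d)$ and $\delta,\varepsilon>0$. Outside a set of $k\ge1$ of measure at most $\delta$,
$$\|\chi(-\Delta-k^2-i0)^{-1}\chi\|_{L^2\to L^2}\le C_\varepsilon\,\delta^{-1}k^{d-1}\log^{1+\varepsilon}(2+k). \tag{2.4}$$
Conversely, for every $d\ge2$ there is a Lipschitz Dirichlet obstacle with connected complement, and a cutoff $\chi$, with the following property. For every $C$, the left side of (2.4) exceeds $Ck^{d-1}$ on a set of infinite measure.

The last result shows that Theorem A needs both the complex nodes and a condition on the density of $y_0$.

**Proposition D.** Let $d=3$, let $B=D$ be the unit ball, and take $\mathcal O=\emptyset$, $A=I$, $n=1+wZ$, $\psi_0=1$ and $\psi_j=b_j\cos(\pi j|x|)$ for $j\ge1$. Consider any $N$-point rule whose nodes are finite complex combinations of the $\psi_j$. Let $e_N$ be the supremum, over $k$ and $w\ge0$, of its error for $\mathbb ES$.

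(i) If the nodes are real and $y_0$ has a density, then $e_N\ge1/2$.

(ii) If all the $y_j$ are uniform on $[-1,1]$, then $e_N\ge c_sN^{-1/2-1/s}$ for every integer $s\ge1$.

## 3. The absorbing tube

Suppose $P'=P-J^*WJ$ and both operators are invertible. Two applications of the resolvent identity give
$$R'=R+RJ^*\big(W+WJR'J^*W\big)JR. \tag{3.1}$$
This holds for arbitrary bounded $J$ and $W$.

For a bounded operator $V$ on $L^2(D;\mathbb C^{d+1})$, put $P_V=P(0)-J^*VJ$. Then $P(\zeta)=P_{V(\zeta)}$ with $V(\zeta)=\operatorname{diag}(\sigma_1(\zeta_1)I_d,\sigma_2(\zeta_2))$, and $P_*:=P_{iI}$ is the operator defining $R_*$. By (2.1),
$$-\operatorname{Im}\langle P_Vv,v\rangle=k^{-1}\|v^\infty\|^2+\operatorname{Im}(VJv,Jv). \tag{3.2}$$

**Lemma 1.**

(i) $P_*$ is invertible, and
$$\|JR_*J^*\|\le1,\qquad \|JR_*\|,\ \|R_*J^*\|\le\rho^{1/2},\qquad \|(R_*J^*\eta)^\infty\|\le\tfrac12k^{1/2}\|\eta\|.$$

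(ii) For $\zeta\in\mathcal T$, $P(\zeta)$ is invertible and
$$R(\zeta)=R_*+R_*J^*T(\zeta)JR_*,\qquad \|T(\zeta)\|\le \frac{Ce^{C\|\zeta\|}}{m(\zeta)}. \tag{3.3}$$
The map $T$ is holomorphic, and $C$ depends only on (2.2).

(iii) $S$ is holomorphic on $\mathcal T$, and $\|S(\zeta)\|\le1$ there. For real $\zeta$ with $P(\zeta)$ invertible, $S(\zeta)$ is an isometry.

(iv) If $w\ge c>0$ on $\Omega$, then $\rho\le C$. For any fixed bounded $V$, we have $\rho\le C(1+\|P_V^{-1}\|)^2$.

*Proof.* (i) By Gårding's inequality, $P_*$ is Fredholm of index zero. If $P_*v=0$, then (3.2) gives $Jv=0$. Hence $P(0)v=0$, so $v=0$.

For $v=R_*f$, (3.2) gives $\|Jv\|^2\le\rho\|f\|^2$. The same argument applies to the adjoint. For $v=R_*J^*\eta$, it gives
$$k^{-1}\|v^\infty\|^2+\|Jv\|^2\le\|\eta\|\,\|Jv\|,$$
which yields the other two bounds.

(ii) Suppose $\operatorname{Im}V\ge\mu>0$ and $P_V$ is invertible. Then (3.2) gives $\|JP_V^{-1}J^*\|\le1/\mu$. By (3.1) with $W=V-iI$,
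$$P_V^{-1}=R_*+R_*J^*TJR_*,\qquad T=W+WJP_V^{-1}J^*W,$$
so $\|T\|\le\|W\|+\|W\|^2/\mu$.

Along the segment from $iI$ to any $V$ with $\operatorname{Im}V\ge\mu$, the imaginary part is at least $\min(1,\mu)$. The inverses are therefore uniformly bounded wherever they exist. By the method of continuity they exist on the whole segment. By (2.2), for $V=V(\zeta)$ we may take $\mu=c^{-1}e^{-c\|\zeta\|}m(\zeta)$. Holomorphy of $T$ follows from that of $V(\zeta)$.

(iii) For smooth $g$, stationary phase shows that the total field is
$$u(r\omega)=\Big(\frac{2\pi}{kr}\Big)^{\frac{d-1}2}\Big(e^{i\vartheta}Sg(\omega)+e^{-i\vartheta}g(-\omega)+O(r^{-1})\Big),\qquad \vartheta=kr-\tfrac{\pi(d-1)}4 .$$
This expansion may be differentiated in $r$. Green's identity on a large ball then gives
$$(2\pi/k)^{d-1}\big(\|g\|^2-\|Sg\|^2\big)=k\operatorname{Im}(VJu,Ju). \tag{3.4}$$
By density this holds for all $g\in L^2$, which proves the norm statements. Holomorphy follows from that of $R$.

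(iv) If $w\ge c$, then (3.2) bounds $\|v\|_{L^2}^2$ by $C|\langle P_*v,v\rangle|$. Gårding's inequality then bounds $\|v\|_H^2$ in the same way. For the second claim, use (3.1) with $P=P_V$ and $P'=P_*$, together with (i). ∎

## 4. A weak-type estimate and the upper bounds in Theorems B and C

Fix $M\ge1$. Let $\Pi:L^2(\Omega)\to\mathbb C^L$ give the coefficients along those orthonormal eigenfunctions of the form $\|\nabla v\|^2$ on $H$ whose eigenvalues are at most $(2Mk)^2$. Then
$$L\le C(Mk)^d,\qquad \|v\|_{L^2}^2\le|\Pi v|^2+(2Mk)^{-2}\|\nabla v\|_{L^2}^2. \tag{4.1}$$
The bound on $L$ is Weyl's bound. For an arbitrary Dirichlet obstacle it follows from $H\subset H^1(B)$ by min–max.

**Lemma 2.** Let $U=(-2,2)+i(0,\tau)$ and $z_0=i\tau/2$. Let $P(z):H\to H^*$ be holomorphic and invertible on $U$, with $\operatorname{Im}\langle P(z)v,v\rangle\le0$. For $t\in[-1,1]$, suppose that $P(t+i\varepsilon)\to P(t)$ in norm and that
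$$\operatorname{Re}\langle P(t)v,v\rangle\ge M^{-1}k^{-2}\|\nabla v\|_{L^2}^2-M\|v\|_{L^2}^2.$$
Put $F=\Pi P^{-1}\Pi^*$ and $\rho_0=1+\|P(z_0)^{-1}\|_{L^2\to L^2}$. Then, with $C$ depending only on $\Omega$ and $\tau$,
$$\big|\{t\in[-1,1]:\|P(t)^{-1}\|>\lambda\}\big|\le CM^{d+4}k^d\rho_0/\lambda, \tag{4.2}$$
$$\int_{-1}^1\operatorname{tr}\operatorname{Im}F(t)\,dt\le CM^dk^d\rho_0. \tag{4.3}$$

*Proof.* Put $Q(z)=P(z)+2M\Pi^*\Pi$. By (4.1),
$$\operatorname{Re}\langle Q(t)v,v\rangle\ge(2M)^{-1}\|v\|_H^2 .$$
So $\|Q(t)^{-1}\|\le2M$, and $Q(t+i\varepsilon)$ is invertible for small $\varepsilon$.

Let $F_\flat(t)=\liminf_{\varepsilon\downarrow0}\|F(t+i\varepsilon)\|$. Apply (3.1) to $Q$ and $P$, with $J=\Pi$ and $W=2M$. If $F_\flat(t)<\infty$, then $P(t+i\varepsilon)^{-1}$ stays bounded along a sequence $\varepsilon\to0$. Hence $P(t)$ is invertible and
$$\|P(t)^{-1}\|\le16M^4\big(1+F_\flat(t)\big). \tag{4.4}$$

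Every nonnegative harmonic function $\mathsf h$ on $U$ satisfies
$$\int_{-1}^1\liminf_{\varepsilon\downarrow0}\mathsf h(t+i\varepsilon)\,dt\le C\,\mathsf h(z_0). \tag{4.5}$$
To see this, apply the Poisson formula to $\mathsf h(\cdot+i\varepsilon)$ on $(-\frac32,\frac32)+i(0,\frac34\tau)$. The Poisson kernel at $z_0$ has a positive lower bound on $[-1,1]$, and Fatou's lemma gives (4.5).

On $U$ we have $\operatorname{Im}F\ge0$. So for $\mu>0$,
$$(I-iF/\mu)^*(I-iF/\mu)=I+\frac{2\operatorname{Im}F}\mu+\frac{F^*F}{\mu^2}\ \ge\ I+\frac{F^*F}{\mu^2}.$$
Therefore $\mathsf h=\log|\det(I-iF/\mu)|$ is harmonic, and
$$\mathsf h\ge\tfrac12\log\big(1+\|F\|^2/\mu^2\big)\ge0,\qquad \mathsf h(z_0)\le L\|F(z_0)\|/\mu\le L\rho_0/\mu .$$
By (4.5), $|\{F_\flat>\mu\}|\le CL\rho_0/\mu$.

If $\lambda\ge32M^4$, take $\mu=\lambda/(32M^4)$ and use (4.4) to obtain (4.2). For smaller $\lambda$, (4.2) is trivial. In particular $P(t)$ is invertible for almost every $t$. Applying (4.5) to $\operatorname{tr}\operatorname{Im}F$ gives (4.3). ∎

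### Proof of (2.3) and (2.4)

Use the norm of $H$ with weight $K$. For $\operatorname{Im}z>0$, let $k(z)$ be the square root of $K^2(5+3z)/2$ in the first quadrant. Put
$$\langle P(z)u,v\rangle=K^{-2}\Big(\int_\Omega\big(A\nabla u\cdot\nabla\bar v-k(z)^2nu\bar v\big)-\langle\Lambda_{k(z)}u,v\rangle\Big).$$
Here $\Lambda_{k(z)}$ is the Dirichlet-to-Neumann map of the $L^2$ solution outside $B$. It is holomorphic in $z$ and tends in norm to the outgoing map as $z$ tends to a point of $[-1,1]$.

The equation $P(z)u=f$ is equivalent to the problem on $\mathbb R^d\setminus\mathcal O$, which is uniquely solvable by Lax–Milgram. Green's identity outside $B$ gives $\operatorname{Im}\langle\Lambda_{k(z)}v,v\rangle\ge0$. Hence
$$-\operatorname{Im}\langle P(z)v,v\rangle\ge c\operatorname{Im}z\,\|v\|_{L^2}^2 .$$
So Lemma 2 applies with $\tau=1$, and with $M$ and $\rho_0$ independent of $K$. Changing variables from $t\in[-1,1]$ to $k\in[K,2K]$ gives (2.3).

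For (2.4), choose $B\supset\operatorname{supp}\chi$. The operator in (2.4) is then $k^{-2}\chi R(k)\chi$. Apply (2.3) with $K=2^j$ and $\lambda=C_\varepsilon\delta^{-1}K^{d+1}(1+j)^{1+\varepsilon}$, and sum over $j\ge0$. ∎

### Proof of the bounds in Theorem B

In model (U), put $h=\psi_0$ and $t=y_0$. In model (G), choose a finitely supported unit vector $\theta$ with $h=Z(\theta)$ positive, and put $t=\theta\cdot y$. In both cases
$$Z=Z'+th, \tag{4.6}$$
where $t$ is independent of $Z'$, and $\mathbb Ee^{C\|Z'\|}<\infty$ for every $C$.

Fix $Z'$. Apply Lemma 2 to $P(Z'+(2j+z)h)$ with $\tau=1/(2\|h\|)$. Here $j=0$ in (U) and $j\in\mathbb Z$ in (G). By (2.2), ellipticity and Lemma 1, we may take
$$M\le Ce^{C(\|Z'\|+|j|)},\qquad \rho_0\le C\rho\,e^{C(\|Z'\|+|j|)}.$$
On $[2j-1,2j+1]$ the density of $t$ is at most $Ce^{-j^2}$. Summing (4.2) over $j$ and averaging over $Z'$ proves the tail bound.

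For the energy bound, the trace inequality $\|v\|_{L^2(\Gamma)}\le Ck^{1/2}\|v\|_H$ and the bound on $\Lambda$ give $\|f_\omega\|_{H^*}\le Ck^{-1/2}$. Green's representation of the far field and the symmetry of $\Lambda$ give
$$(\bar v)^\infty(-\omega)=c_d\,k^{(d+1)/2}\langle f_\omega,v\rangle,\qquad c_d\ne0 .$$
Since $\langle\Lambda\bar v,\bar v\rangle=\langle\Lambda v,v\rangle$, it follows that for real coefficients
$$-\operatorname{Im}\langle Pv,v\rangle=|c_d|^2k^d\int|\langle f_\omega,v\rangle|^2\,d\omega .$$
Take $v=R^*\Pi^*e$. The left side is then $\operatorname{Im}(Fe,e)$, and $\langle f_\omega,v\rangle=(\Pi u_\omega,e)$. Summing over an orthonormal basis of $\mathbb C^L$ gives
$$\operatorname{tr}\operatorname{Im}F=|c_d|^2k^d\int|\Pi u_\omega|^2\,d\omega .$$
Finally, $Qu_\omega=f_\omega+2M\Pi^*\Pi u_\omega$, so $\|u_\omega\|_H\le2M\|f_\omega\|+4M^2|\Pi u_\omega|$. By (4.3),
$$\int_{-1}^1\int\|u_\omega\|_H^2\,d\omega\,dt\le CM^{d+4}\rho_0 .$$
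Sum over $j$ and average as before. ∎

## 5. A sparse quadrature rule

**Lemma 3.** Let the $y_j$ be independent, and either all standard Gaussian or all uniform on $[-1,1]$. Let $b\in\ell^p$ be positive, and let $\beta\ge1$ with $\beta p<1$.

Consider Banach-space-valued functions $G$ that are smooth in each finite set of variables and satisfy $G(y_0,\dots,y_s,0,\dots)\to G(y)$ almost surely as $s\to\infty$. Suppose also that, for all multi-indices $\mu$, including $0$,
$$\|\partial^\mu G(y)\|\le(|\mu|!)^\beta\,b^\mu\exp\Big(\sum_jb_j|y_j|\Big). \tag{5.1}$$
For every $N$ there is a rule with at most $N$ finitely supported nodes that computes $\mathbb EG$, for all such $G$, with error at most $CN^{1-2/p}$.

*Proof.* **One variable.** Fix an integer $r>2/p$, and put $|g|_*=\sup_te^{-\|b\|_\infty|t|}\|g(t)\|$. Let $U_0g=g(0)$. By symmetry and Taylor's formula, $\|\mathbb Eg-U_0g\|\le C|g''|_*$.

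For $\ell\ge1$, let $U_\ell g$ be the expectation of the following interpolant. Divide $[-\ell,\ell]$, or $[-1,1]$ in the uniform case, into $2^\ell$ equal cells. On each cell interpolate at $r$ equally spaced interior points. In the Gaussian case, use outside $[-\ell,\ell]$ the polynomial interpolating at $r$ fixed points of $(-1,1)$.

This rule has at most $C2^\ell$ nodes. The interpolation remainder formula and the Gaussian tail bound give
$$\|\mathbb Eg-U_\ell g\|\le C\big((\ell2^{-\ell})^r+e^{-\ell^2/4}\big)|g^{(r)}|_* .$$
With $\Delta_0=U_0$ and $\Delta_\ell=U_\ell-U_{\ell-1}$, we obtain
$$\|\Delta_\ell g\|\le C2^{-(r-1)\ell}\big(|g''|_*+|g^{(r)}|_*\big),\qquad \ell\ge1. \tag{5.2}$$

**Tensor products.** For a multi-index $\nu$ with finite support $u$, put $\Delta_\nu=\bigotimes_j\Delta_{\nu_j}$. This rule has at most $c_\nu=C^{|u|}2^{|\nu|}$ nodes. Applying (5.2) one variable at a time gives
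$$\|\Delta_\nu G\|\le e_\nu:=C^{|u|}2^{-(r-1)|\nu|}\sum_{\mu\in\{2,r\}^u}(|\mu|!)^\beta b^\mu .$$
We claim that
$$\Sigma:=\sum_\nu e_\nu^{p/2}c_\nu^{1-p/2}<\infty. \tag{5.3}$$

Since $rp/2>1$, the sum over the levels $\nu_j\ge1$ contributes a factor $C^{|u|}$. Next use subadditivity of $x^{p/2}$. Group the $\mu$ by the number $m$ of entries equal to $2$ and the number $m'$ of entries equal to $r$. The multinomial theorem gives
$$(2m+rm')!\le C^{m+m'}(m!)^2(m'!)^r .$$
With $b_*=\sum_j b_j^p$ and sums over finite index sets $v$, we also have
$$\sum_{|v|=m}\prod_{j\in v}b_j^p\le\frac{b_*^m}{m!},\qquad \sum_{|v|=m'}\prod_{j\in v}b_j^{rp/2}\le\Big(\frac{b_*^{m'}}{m'!}\Big)^{r/2}.$$
Therefore
$$\Sigma\le\sum_{m,m'}C^{m+m'}(m!)^{\beta p-1}(m'!)^{(\beta p-1)r/2},$$
which is finite because $\beta p<1$. This proves (5.3), and hence also $\sum e_\nu<\infty$.

For fixed $s$, the tensor interpolants in $y_0,\dots,y_s$ converge pointwise as their level tends to infinity. They are dominated by $C_s\prod_{j\le s}(1+|y_j|)^re^{b_j|y_j|}$. Dominated convergence, first in the level and then in $s$, gives $\mathbb EG=\sum_\nu\Delta_\nu G$.

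**Truncation.** Keep those $\nu$ with $e_\nu>\eta c_\nu$, where $\eta=(\Sigma/N)^{2/p}$. Their total number of nodes is at most $\eta^{-p/2}\Sigma=N$. The remaining $e_\nu$ sum to at most $\eta^{1-p/2}\Sigma=\Sigma^{2/p}N^{1-2/p}$. ∎

## 6. Proof of Theorem A

Fix $c_1>0$. Let $\mathcal K$ be the class of Banach-space-valued holomorphic functions on $\mathcal T$ with
$$\|\Phi(\zeta)\|\le e^{c_1\|\zeta\|}/m(\zeta).$$
By Lemma 1, for suitable $c_1$ and $C$ depending only on (2.2), this class contains $1$, $T/C$ and every power of $S$. We construct one rule for the whole class.

We use Cauchy's estimate in the following form. If $G$ is holomorphic and bounded by $C_1$ on $\{y+\eta:\sum b_j|\eta_j|\le\delta\}$, then
$$\|\partial^\mu G(y)\|\le C_1\,|\mu|!\,(eb/\delta)^\mu. \tag{6.1}$$
This follows by taking the radii $\delta\mu_j/(|\mu|b_j)$.

**Step 1: shifting the contour in model (G).** Use (4.6) and put $\tau=1/(2\|h\|)$. For small $\varepsilon>0$, shift the $t$-integral in $\mathbb E\Phi(Z+i\varepsilon)$ to $\mathbb R+i\tau$. The argument of $\Phi$ stays in $\mathcal T$, and the Gaussian decay justifies the shift. Letting $\varepsilon\to0$ by dominated convergence gives
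$$\overline\Phi:=\lim_{\varepsilon\downarrow0}\mathbb E\Phi(Z+i\varepsilon)=\mathbb EG,\qquad G(y)=e^{\tau^2/2-i\tau\theta\cdot y}\,\Phi\big(Z(y)+i\tau h\big).$$

Choose $\delta>0$ with $\tau h\ge2\delta$. If $\sum b_j|\eta_j|\le\delta$, then the imaginary part of $Z(y+\eta)+i\tau h$ lies in $[\delta,3/4]$. Hence
$$\|G(y+\eta)\|\le C\exp\Big(c_1\sum b_j|y_j|\Big).$$
By (6.1), a fixed multiple of $G$ satisfies (5.1) with $\beta=1$ and with $Cb$ in place of $b$.

**Step 2: shifting the contour in model (U).** Let $\phi$ be the density of $y_0$. Put $s=1-t^2$ and $z(t)=t+i\tau s$, where $\tau>0$ is now small. Then
$$1-z(t)^2=s\,(1-2i\tau t+\tau^2s).$$
For small $\tau$ this gives $\operatorname{Re}(1-z^2)^{-\gamma}\ge\frac12s^{-\gamma}$ on the contour and in the region between it and $[-1,1]$. The same bound holds for $z(t+\eta_0)$ when $|\eta_0|\le cs$ and $c$ is small. Cauchy's theorem and dominated convergence give $\overline\Phi=\mathbb EG$, where all variables are now uniform and
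$$G(t,y_1,\dots)=2\phi(z(t))\,z'(t)\,\Phi\Big(z(t)\psi_0+\sum_{j\ge1}y_j\psi_j\Big).$$

Let $\delta$ be small and $\sum_{j\ge0}b_j|\eta_j|\le\delta s$. At the perturbed point, the argument $\zeta$ of $\Phi$ lies in $\mathcal T$ and has $m(\zeta)\ge cs$. So $G$ is bounded there by $C\exp(-\kappa s^{-\gamma}/4)$. For every integer $l\ge0$,
$$\sup_{s>0}s^{-l}\exp(-\kappa s^{-\gamma}/4)\le C^l(l!)^{1/\gamma}.$$
By (6.1), a fixed multiple of $G$ satisfies (5.1) with $\beta=1+1/\gamma$ and with $Cb$ in place of $b$. The assumption $\gamma>p/(1-p)$ says exactly that $\beta p<1$.

**Step 3: the rule.** In either model, apply Lemma 3 and absorb the scalar prefactor of $G$ into the weights. This gives nodes in $\mathcal T$ with
$$\Big\|\overline\Phi-\sum q_i\Phi(\zeta^i)\Big\|\le CN^{1-2/p}\qquad\text{for all }\Phi\in\mathcal K. \tag{6.2}$$
Taking $\Phi=1$ gives $|1-\sum q_i|\le CN^{1-2/p}$. Add the node $i\tau h$ with weight $1-\sum q_i$. The weights now sum to one, and (6.2) persists. The extra node only affects $C$.

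**Step 4: part (a) and the estimates in (b).** By Theorem B, $P(Z)$ is almost surely invertible. So $S(Z+i\varepsilon)\to S(Z)$ almost surely, and bounded convergence gives $\overline{S^m}=\mathbb ES(Z)^m$. Now (6.2) proves (a).

By (3.3), (6.2) and $\sum q_i=1$, the limit $\overline R$ exists and
$$\mathcal E_N=R_*J^*E_NJR_*,\qquad \|E_N\|\le CN^{1-2/p}. \tag{6.3}$$
Lemma 1(i) gives both estimates in (b).

**Step 5: agreement with the ordinary mean.** Suppose $\mathcal G(R(Z)f)$ is integrable. Let $\phi$ denote the density of $t$ in either model, and put
$$\Psi(z)=\phi(z)\,\mathcal G\big(R(Z'+zh)f\big).$$
By Gårding's inequality and the analytic Fredholm theorem, $\Psi$ is meromorphic near the open real interval of integration. By Fubini's theorem, for almost every $Z'$ it is integrable on that interval, so it has no poles there.

It remains to justify the contour shift at the ends. Between the two contours,
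$$|\Psi(x+iv)|\le Cv^{-1}e^{-x^2/4}\ \text{ in (G)},\qquad |\Psi(x+iv)|\le Cv^{-1}e^{-\kappa(1-x^2)^{-\gamma}/2}\ \text{ in (U)},$$
where $C$ may now depend on $k$ and $Z'$.

Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Put $\chi_L(x)=\chi(x/L)$ in (G) and $\chi_L(x)=\chi\big(L^{-1}(1-x^2)^{-1}\big)$ in (U). The function $\tilde\chi_L=\chi_L+iv\chi_L'$ satisfies $\bar\partial\tilde\chi_L=\frac i2v\chi_L''$. By Stokes' theorem, the integrals of $\tilde\chi_L\Psi\,dz$ along the two contours differ by at most $\iint v|\chi_L''||\Psi|$, which tends to $0$ as $L\to\infty$. By dominated convergence, the two integrals of $\Psi$ agree. Averaging over $Z'$ completes (b).

**Step 6: part (c).** Let $g$ be the projection of the point mass at $\omega$ onto spherical harmonics of degree at most $C_2k$. Then $\|g\|^2\le Ck^{d-1}$. So (3.4) with $V=iI$ gives
$$\|JR_*f[u_g^i]\|\le Ck^{-1/2}.$$
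The difference $e^{ik\omega\cdot x}-u_g^i$ is the tail of the Jacobi–Anger expansion. Bessel functions satisfy [DLMF, 10.14.4]
$$|J_\nu(x)|\le(ex/2\nu)^\nu\qquad(x,\nu>0). \tag{6.4}$$
For $C_2$ large, this gives $\|f_\omega-f[u_g^i]\|_{H^*}\le Ce^{-(C_0+1)k}$. Since $\|JR_*\|\le\rho^{1/2}$, we conclude that $\|JR_*f_\omega\|\le Ck^{-1/2}$. Now (6.3) and the far-field bound in Lemma 1(i) prove (c). ∎

## 7. Lower bounds

### Sharpness in Theorems B and C

We construct an open cavity with at least $K^d/2$ quasimodes whose frequencies are well separated and of size $K$.

**Eigenvalues of a sector.** Use cylindrical coordinates $(r,\vartheta,x_3,\dots,x_d)$. For $\alpha\in[2,3]$ and $\beta_i\in[1,2]$, let
$$\mathcal C=\{0<r<1,\ 0<\vartheta<\pi/\alpha,\ 0<x_i<\pi/\sqrt{\beta_i}\}.$$
Let $j_{\nu,l}$ be the $l$-th positive zero of $J_\nu$. The functions
$$J_{\alpha m}(j_{\alpha m,l}\,r)\sin(\alpha m\vartheta)\prod_{i=3}^d\sin(\sqrt{\beta_i}\,q_ix_i) \tag{7.1}$$
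are Dirichlet eigenfunctions of $\mathcal C$, with eigenvalues $E=j_{\alpha m,l}^2+\sum\beta_iq_i^2$.

For $K\in2^{\mathbb N}$, let each of $m,l,q_i$ range over $\{K+1,\dots,2K\}$. This gives $K^d$ indices. We have $j_{\nu,l}>\nu$, and min–max on $(\frac12,1)$ gives $j_{\nu,l}^2\le4\nu^2+4\pi^2l^2$. So $\alpha m$, $j_{\alpha m,l}$ and $\sqrt E$ all lie in $[2K,C_1K]$.

Put $\eta=K^{1-d}$. Call an index *isolated* if no other index in this set has an eigenvalue within $\eta$ of its own.

**Lemma 4.** For almost every $(\alpha,\beta)$ and all sufficiently large $K\in2^{\mathbb N}$, at least half of the indices are isolated.

*Proof.* Choose the parameters independently and uniformly. Fix an index $(m,l,q)$. We sum $\mathbb P(|E-E'|\le\eta)$ over all other indices $(m',l',q')$.

*Case $q'\ne q$.* This occurs only for $d\ge3$. Let $s=\max_i|q_i-q_i'|$. Varying the corresponding $\beta_i$ bounds the probability by $\eta/(Ks)$. There are at most $CK^{d-1}$ indices for each $s$. The total is at most $C\eta K^{d-2}\log K$.

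*Case $q'=q$ and $m'=m$.* The probability is zero, because consecutive zeros of $J_\nu$ are more than $\pi$ apart when $\nu>1/2$.

*Case $q'=q$ and $m'\ne m$.* Say $m>m'$. We use Watson's formula [DLMF, 10.21.17], in which $\mathsf K_0$ is the modified Bessel function:
$$\frac{dj}{d\nu}=2j\int_0^\infty \mathsf K_0(2j\sinh t)e^{-2\nu t}\,dt .$$
With $\nu=\alpha m$, it becomes
$$\alpha\frac{d}{d\alpha}\log j=W(j,\nu):=\int_0^\infty \mathsf K_0(x)e^{-s}\,ds,\qquad x=2j\sinh\frac s{2\nu}.$$
Put $I=\int_0^\infty x\mathsf K_1(x)e^{-s}ds$. Since $0<x\mathsf K_1(x)\le1$, we have $I\le1$. For $j,\nu\in[2K,C_1K]$, restricting to $s\in[\frac12,1]$ gives $I\ge c$. Differentiating, and using $t\cosh t\ge\sinh t$, gives
$$j\,\partial_jW=-I,\qquad \nu\,\partial_\nu W\ge I .$$
Thus $\varphi(\alpha)=\log j_{\alpha m,l}-\log j_{\alpha m',l'}$ satisfies
$$\alpha\varphi'\ge c(m-m')/K-|\varphi| .$$

The event $|E-E'|\le\eta$ implies $|\varphi|\le\eta/K^2\le K^{-3}$. For large $K$, whenever $|\varphi|\le\eta/K^2$ we therefore have $\varphi'\ge c'(m-m')/K$. So $\varphi$ crosses this band at most once, and the probability is at most $C\eta/(K(m-m'))$. Summing over $l'$ and $m'$ gives at most $C\eta\log K$.

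Altogether, each index fails to be isolated with probability at most $CK^{-1}\log K$. This is summable over $K\in2^{\mathbb N}$. Markov's inequality and the Borel–Cantelli lemma finish the proof. ∎

**The obstacle.** Fix parameters as in Lemma 4 and a small $r_0>0$. In cylindrical coordinates, put
$$\mathcal O=\big([r_0,2]\times[-1,3]\times[-1,4]^{d-2}\big)\setminus\mathcal C .$$
This is a thick-walled box that is open on the face $r=r_0$. It is Lipschitz and has connected complement.

Multiply (7.1) by a fixed radial cutoff that vanishes for $r\le\frac32r_0$ and equals $1$ for $r\ge2r_0$. Extend it by zero to $\mathbb R^d\setminus\mathcal O$.

By (6.4) and $2J_\nu'=J_{\nu-1}-J_{\nu+1}$, the function (7.1) and its radial derivative are $O(e^{-cK})$ on $r\le2r_0$, provided $r_0$ is small. The $L^2$ norm of the truncated function is at least $K^{-C}$, because $J_\nu(\nu)\ge c\nu^{-1/3}$ and $|J_\nu'|\le1$. After normalising, we obtain $v$ in the domain of the exterior Dirichlet Laplacian with
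$$\operatorname{supp}v\subset\overline{\mathcal C},\qquad\|v\|_{L^2}=1,\qquad\|(-\Delta-E)v\|_{L^2}\le Ce^{-cK}. \tag{7.2}$$
Since $v$ has compact support, it is outgoing.

**Theorem C.** Take $\chi=1$ near $\overline{\mathcal C}$ and fix $0<\varepsilon\le1/4$. If $|k^2-E|\le\varepsilon\eta$ and $K$ is large, then (7.2) gives
$$\|\chi(-\Delta-k^2-i0)^{-1}\chi\|\ge\frac1{2\varepsilon\eta}\ge\frac c\varepsilon\,k^{d-1}.$$
For isolated indices these intervals of $k$ are disjoint, and each has length at least $c\varepsilon\eta/K$. Their total length is at least $c\varepsilon K^{d-1}\eta=c\varepsilon$, and they lie in $[K,2C_1K]$. This holds for all large $K\in2^{\mathbb N}$, so their union has infinite measure. Since $\varepsilon$ is arbitrary, Theorem C is proved. ∎

**Theorem B.** Use the same obstacle, with $A=I$ and $n=e^{y_0}$ on $\Omega$, where $y_0$ is standard Gaussian. Here $w=1$, so $\rho\le C$. Take $k=K$.

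If $|K^2e^{y_0}-E|\le\eta/4$, then (7.2) gives $\|R\|\ge2K^2/\eta=2K^{d+1}$ for large $K$. For isolated indices these events are disjoint, and each has probability at least $c\eta/K^2$. Their total probability is at least $cK^{d-2}\eta=c/K$. ∎

### Proof of Proposition D

Let $\xi\in\mathbb R^{s+1}$ satisfy $\xi_0\ge2\sum_{j=1}^s|\xi_j|/b_j$. Put $w=k^{-1}W(|x|)$, where
$$W(r)=\xi_0+2\sum_{j=1}^s\xi_jb_j^{-1}\cos(\pi jr)\ge0 .$$
For $\zeta=\sum z_j\psi_j$ we have $\int_0^1W\zeta\,dr=\xi\cdot z$.

The radial solution is $v(r)/r$, where $v''+(k^2+kW\zeta)v=0$, $v(0)=0$ and $v'(0)=k$. The amplitudes $a_\pm=e^{\mp ikr}(v'/k\pm iv)$ satisfy
$$a_\pm'=\pm\tfrac i2W\zeta\,\big(a_\pm-e^{\mp2ikr}a_\mp\big),\qquad a_\pm(0)=1 .$$
By Gronwall's inequality they are bounded and Lipschitz, uniformly in $k$. So the oscillatory terms integrate to $o(1)$ as $k\to\infty$, and $a_\pm(1)\to e^{\pm i\xi\cdot z/2}$. Hence
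$$S(\zeta)1=a_+(1)/a_-(1)\to e^{i\xi\cdot z}.$$
By bounded convergence, for every such $\xi$,
$$e_N\ge\Big|\mathbb Ee^{i\xi\cdot y}-\sum_lq_le^{i\xi\cdot z^l}\Big|, \tag{7.3}$$
where $z^l$ is the coefficient vector of the $l$-th node.

(i) Taking $\xi=0$ gives $e_N\ge|1-\sum q_l|$. By Dirichlet's approximation theorem, there is a sequence $\xi_0\to\infty$ along which every $e^{i\xi_0z_0^l}$ tends to $1$. The Riemann–Lebesgue lemma then gives $e_N\ge|\sum q_l|$. Hence $e_N\ge1/2$.

(ii) Let $L=\lceil(2N)^{1/s}\rceil$. Take $\xi=(\xi_0,\pi(\mathbf m-\mathbf m'))$ with $\mathbf m,\mathbf m'\in\{1,\dots,L\}^s$. We can choose one $\xi_0\le C_sL$ that is admissible for all pairs and has $\sin\xi_0=1$.

As a matrix indexed by $(\mathbf m,\mathbf m')$, the expectation in (7.3) equals $\xi_0^{-1}I$. The quadrature sum has rank at most $N$. Their difference therefore has Frobenius norm at least $\xi_0^{-1}(L^s-N)^{1/2}$. Some entry of the difference has modulus at least
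$$\xi_0^{-1}(L^s-N)^{1/2}L^{-s}\ge c_sN^{-1/2-1/s}.\qquad∎$$
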